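\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\def\sk{\smallskip}
\def\mm{{\mathfrak m}} \def\nn{{\mathfrak n}} \def\pp{{\mathfrak p}} \def\qq{{\mathfrak q}}
\def\fa{{\mathfrak a}} \def\fb{{\mathfrak b}} \def\fc{{\mathfrak c}}
\def\CC{{\mathbb C}} \def\PP{{\mathbb P}} \def\QQ{{\mathbb Q}} \def\ZZ{{\mathbb Z}}
\def\cC{{\mathcal C}} \def\cE{{\mathcal E}} \def\cF{{\mathcal F}} \def\cH{{\mathcal H}}
\def\cI{{\mathcal I}} \def\cJ{{\mathcal J}} \def\cK{{\mathcal K}} \def\cL{{\mathcal L}}
\def\cM{{\mathcal M}} \def\cN{{\mathcal N}} \def\cO{{\mathcal O}} \def\cV{{\mathcal V}}

\begin{document}
\title{Asymptotic polynomial bounds for the Castelnuovo-Mumford regularity}
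\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the optimal order of growth for the regularity of tangent cones of powers, of symbolic powers and of initial ideals of powers in the lowest dimension where it is not linear. In arbitrary dimension the optimal exponent grows exponentially with the number of variables, even for prime ideals.
\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Cutkosky, Herzog and Trung [CHT] and Kodiyalam [K], the regularity of the powers $I^n$ of a homogeneous ideal is eventually linear in $n$. Herzog, Hoa and Trung [HHT] asked how much of this survives for three filtrations whose Rees algebras may fail to be Noetherian. They considered the functions
$$\reg(G(R/I^n)),\qquad \reg(I^{(n)}),\qquad \reg(\ini(I^n)).$$
In the first, $I$ is an ideal in a Noetherian local ring $R$, and $G$ denotes the associated graded ring with respect to the maximal ideal. In the other two, $I$ is a homogeneous ideal in a polynomial ring $R$ over a field, $I^{(n)}$ is the intersection of the isolated primary components of $I^n$, and $\ini$ refers to a term order. Their Questions 1, 2 and 3 ask whether these functions divided by $n$ converge or, more weakly, are bounded. They proved boundedness in low dimension, the case of symbolic powers being due to Chandler [Ch]. \sk

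\begin{Theorem} \label{linear} {\rm [HHT, Theorem 1.7, Corollary 2.4, Theorem 3.5]}
If $\dim R/I\le 1$, then $\reg(G(R/I^n))$ and $\reg(\ini(I^n))$ are $O(n)$. If $\dim R/I\le 2$, then $\reg(I^{(n)})=O(n)$.
\end{Theorem} \sk

Question 2 has a positive answer for monomial ideals [DHNT]. H\`a, Nguyen and Nguyen [HNN] proposed a counterexample to the general case. Very recently, H\`a and T.~N.~Trung confirmed it in characteristic zero, where it has quadratic growth, and they also found a prime counterexample. Let $d(J)$ denote the largest degree of a minimal generator of a homogeneous ideal $J$, so that $d(J)\le\reg(J)$. \sk

\begin{Theorem} {\rm [HT, Theorem 1.4]}
Over any field there is a homogeneous prime ideal $P$ of height two in five variables such that $\reg(P^{(n)})$ and $d(P^{(n)})$ are $4n^2/3+O(n)$.
\end{Theorem} \sk

As far as we know, Questions 1 and 3 have remained open, and no growth faster than quadratic has been found for any of the three functions. This leaves two problems. \sk

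\noindent{\bf Problem 1.} What is the optimal bound in the first dimension not covered by Theorem \ref{linear}? \sk

\noindent{\bf Problem 2.} How fast can the three functions grow in general? \sk

We solve Problem 1 for all three functions, and the answer is the same for each. \sk

\begin{Theorem} \label{main1} Let $c=\dim R-\dim R/I\ge 2$. Then\par
{\rm (i) } $\reg(G(R/I^n))=O(n^{c+1})$ if $\dim R/I=2$,\par
{\rm (ii) } $\reg(I^{(n)})=O(n^{c+1})$ if $\dim R/I=3$,\par
{\rm (iii) } $\reg(\ini(I^n))=O(n^{c+1})$ if $\dim R/I=2$.\par
\noindent In each case, and for every $c\ge2$, there is an example over $\CC$, with $R$ regular, in which the regularity is at least $\varepsilon n^{c+1}$ for some $\varepsilon>0$ and all large $n$.
\end{Theorem} \sk

Thus Questions 1 and 3 have negative answers, and none of the dimension bounds in Theorem \ref{linear} can be raised. For symbolic powers in five variables the extremal growth is cubic. Our answer to Problem 2 is the following. \sk

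\begin{Theorem} \label{main2} Let $k$ be any field and $r\ge1$. There is a homogeneous prime ideal $P$ of height five in $3r+10$ variables over $k$ such that for all large $n$,
$$\reg(P^{(n)})\ge d(P^{(n)})> n^{3^r}.$$
In $3r+11$ variables there are prime ideals for which $\reg(G(R/I^n))$, respectively $\reg(\ini(I^n))$ for the reverse lexicographic order, is at least $n^{3^r}$ for all large $n$. On the other hand, all three functions are $O(n^{2^{m+1}})$ for every ideal in $m$ variables.
\end{Theorem} \sk

Here the local rings are polynomial rings localized at the origin. So the optimal exponent in $m\ge14$ variables lies between $3^{\lfloor (m-11)/3\rfloor}$ and $2^{m+1}$. We do not determine its exact value. Nor do we know whether the exponent of Theorem \ref{main1} is attained by radical ideals or in positive characteristic. \sk

There are three sections. \sk

Section 1 contains the upper bounds. In low dimension we estimate the regularity by a Hilbert coefficient. For symbolic powers this is done with a Buchsbaum-Rim complex, in the manner of Gruson, Lazarsfeld and Peskine [GLP]. \sk

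Section 2 gives the examples for Theorem \ref{main1}. All three come from one zero-dimensional ideal over $\CC(t)$, whose powers detect the linear relations among $c-1$ moving points on an elliptic curve. The use of non-torsion points in this subject goes back to Rees [R], and it also underlies the prime ideal of [HT]. \sk

Section 3 gives the examples for Theorem \ref{main2}. We encode a recursion in the spirit of Mayr and Meyer [MM] and Yap [Y] in a vector bundle on a nodal curve, and then in the symbolic powers of a prime ideal. The last step is related to the constructions of Sannai and Tanaka [ST] and of [HT]. \sk

\section{Regularity and Hilbert polynomial} \sk

For a finitely generated graded module $M$ over a standard graded algebra over a field, $H^i(M)$ denotes local cohomology with respect to the maximal graded ideal, $a_i(M)$ is its largest nonzero degree, and $\reg(M)=\max\{a_i(M)+i\}$. We write $p_M$ for the Hilbert polynomial. Constants in $O(\ )$ may depend on everything except $n$. \sk

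Besides the bound $\reg(I^n)=O(n)$ we need two facts on an ideal $I$ in a Noetherian ring. The powers of $I$ have altogether finitely many associated primes [B]. Moreover, there is an integer $a$ such that every $I^n$ has a primary decomposition whose components contain the $an$th powers of their radicals [Sw, Theorem 3.4]. \sk

In this section we may assume that the base field or residue field is infinite. We begin with a variant of an argument of Mumford (cf. [RTV, Theorem 1.4]). \sk

\begin{Lemma} \label{two} Let $B$ be a two-dimensional standard graded $k$-algebra. Let $z_1,z_2\in B_1$ and $\rho\ge0$ satisfy $B_j=(z_1,z_2)B_{j-1}$ for $j>\rho$. Then
$$\reg(B/H^0(B))\le \rho+p_B(\rho-1).$$
\end{Lemma}

\begin{proof} Put $S=k[z_1,z_2]$ and $M=(B/H^0(B))_{\ge\rho}$. The $S$-module $M$ is generated in degree $\rho$ and has positive depth. So it has a resolution
$$0\to \textstyle\bigoplus_j S(-\rho-\beta_j)\to S(-\rho)^\mu\to M\to0$$
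with $\beta_j\ge1$. This gives $p_B(\rho-1)=\sum\beta_j$ and $\reg(M)\le\rho+\sum\beta_j$. The quotient of $B/H^0(B)$ by $M$ is concentrated in degrees $<\rho$, and the assertion follows. \end{proof} \sk

\begin{Theorem} \label{upper-ini} Let $I$ be a homogeneous ideal in a polynomial ring $R$ in $c+2$ variables with $\dim R/I=2$. For every term order, $\reg(\ini(I^n))=O(n^{c+1})$. \end{Theorem}

\begin{proof} Let $\mm$ be the maximal graded ideal. Choose linear forms $z_1,z_2$ and an integer $q$ with $\mm^q\subseteq\ini(I)+(z_1,z_2)$. Then $\mm^{qn}\subseteq\ini(I^n)+(z_1,z_2)$. Put $B=R/\ini(I^n)$ and $\rho=\max\{qn,\reg(R/I^n)+2\}=O(n)$. Since $B$ and $R/I^n$ have the same Hilbert function, $p_B(j)=\dim B_j$ for $j\ge\rho-1$. By Lemma \ref{two},
$$\reg(B/H^0(B))\le\rho+\dim R_{\rho-1}=O(n^{c+1}).$$
In degrees beyond this bound, the Hilbert functions of $B$ and $B/H^0(B)$ both equal $p_B$. Hence $H^0(B)$ vanishes there. \end{proof} \sk

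\begin{Theorem} Let $(R,\mm)$ be a Noetherian local ring of dimension $c+2\ge3$ and $I$ an ideal with $\dim R/I=2$. Then $\reg(G(R/I^n))=O(n^{c+1})$. \end{Theorem}

\begin{proof} Put $A=R/I^n$, $B=G(A)$ and $L=H^0_\mm(A)$. Swanson's theorem gives $L\cap\mm^{an}A=0$. So the kernel of the surjection $B\to G(A/L)$ is concentrated in degrees $<an$. Since $A/L$ has positive depth, the regularity of $G(A/L)$ is determined by the $a_i$ with $i>0$ [RTV, Proposition 3.2]. Hence
$$\reg(B)\le\max\{an,\ \reg(B/H^0(B))\}.$$
The ideal of initial forms of $I^n$ in $G(R)$ contains the $n$th power of that of $I$. As in the previous proof, Lemma \ref{two} therefore applies with $\rho=qn$ for a constant $q$. It remains to show that $p_B(qn-1)=O(n^{c+1})$.

Put $M_i=I^i/I^{i+1}$ and $h(i,j)=\ell(\mm^jM_i/\mm^{j+1}M_i)$. Let $p_i$ be the polynomial, of degree $\le1$, that equals $h(i,j)$ for large $j$. The function
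$$\sum_{i<n}\ell(M_i/\mm^{j+1}M_i)-\ell(A/\mm^{j+1}A)$$
is nonnegative. By additivity of multiplicities, it is a polynomial of degree $\le1$ for large $j$. Its first difference $\sum_{i<n}p_i-p_B$ is thus a nonnegative constant.

Now $h$ is the Hilbert function of the standard bigraded algebra $\operatorname{gr}_\mm(\operatorname{gr}_IR)$, whose dimension is at most $c+2$. Hence $h(i,j)=p_i(j)$ for $j\ge j_0$, with $j_0$ independent of $i$, and $h$ is a polynomial of total degree $\le c$ for large $i$ and $j$. So $p_i(qn-1)=O(n^c)$ uniformly for $i<n$. Summing over $i$ completes the proof. \end{proof} \sk

For symbolic powers we need an estimate in dimension three. \sk

\begin{Lemma} \label{three} Let $J$ be a homogeneous ideal in a polynomial ring $R$ in $c+3$ variables with $\dim R/J=3$. Let $J'$ be the intersection of its three-dimensional primary components and $\rho=\reg(R/J)+2$. Then
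$$a_1(R/J')<\rho+2\binom{\rho+c+1}{c+1}.$$
\end{Lemma}

\begin{proof} Let $S=k[z_1,z_2,z_3]$ be a linear Noether normalization of $R/J$. Then $M=R/J'$ is a torsion-free $S$-module generated in degrees $\le\rho$. On $\PP^2$ put $\cM=\widetilde M(\rho)$, $\cE=\cM^{**}$ and $\cF=M_\rho\otimes\cO$. The sheaf $\cE$ is locally free, and the map $\cF\to\cE$ has image $\cM$, so it is surjective outside a finite set. If $\cK$ is its kernel, then $H^1(M)_{\rho+j}\cong H^1(\PP^2,\cK(j))$ for $j\ge0$.

Let $\kappa=c_1(\cE)$. The Buchsbaum-Rim complex of $\cF\to\cE$ [E, A2.6] gives a complex
$$\cE^*(-\kappa)^{\oplus\beta}\to\cO(-\kappa)^{\oplus\alpha}\to\cK\to0$$
which is exact outside a finite set. Line bundles on $\PP^2$ have no $H^1$, and sheaves with finite support have no higher cohomology. So $H^1(\cK(j))=0$ whenever $H^2(\cE^*(j-\kappa))=0$, that is, whenever $H^0(\cE(\kappa-j-3))=0$. The restriction of $\cE$ to a general line is globally generated of degree $\kappa$. Hence $H^0(\cE(-l))=0$ for $l>\kappa$, and we obtain $a_1(M)<\rho+2\kappa$.

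For any coherent sheaf $\mathcal G$ on $\PP^2$ we have $\chi(\mathcal G)-\chi(\mathcal G(-1))=c_1(\mathcal G)+\operatorname{rank}\mathcal G$. This number is nonnegative for the torsion sheaf defined by $J'/J$. Therefore
$$\kappa\le\dim(R/J)_\rho-\dim(R/J)_{\rho-1}\le\dim(R/(z_1))_\rho=\binom{\rho+c+1}{c+1}.$$
\end{proof} \sk

\begin{Theorem} Let $I$ be a homogeneous ideal in a polynomial ring $R$ in $c+3$ variables with $\dim R/I=3$. Then $\reg(I^{(n)})=O(n^{c+1})$. \end{Theorem}

\begin{proof} We may assume that $I=I^{(1)}$. Write $I=I_1\cap I_2$, where $I_1$ collects the three-dimensional components and $I_2$ the others. The modules $N=I^{(n)}/I^n$ and $N'=I_1^{(n)}/I_1^n$ have dimension $\le2$, and $H^0(R/I^{(n)})=0$. As in [HHT, Proposition 2.6], the sequence $0\to N\to R/I^n\to R/I^{(n)}\to0$ gives
$$\reg(R/I^{(n)})\le\max\{\reg(R/I^n),\ a_2(N)+1\}.$$
The same sequence for $I_1$, together with Lemma \ref{three} for $J=I_1^n$, gives
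$$a_2(N')\le\max\{a_1(R/I_1^{(n)}),\ a_2(R/I_1^n)\}=O(n^{c+1}).$$
The powers of $I$ have finitely many two-dimensional embedded primes, and none of them contains $I_2$. Choose a form $g\in I_2$ outside all of them. Multiplication by $g^n$ defines a map $N'(-n\deg g)\to N$ which is an isomorphism at these primes. Its cokernel has dimension $\le1$, so it is surjective on $H^2$. Thus $a_2(N)\le a_2(N')+n\deg g$. \end{proof} \sk

This proves the upper bounds of Theorem \ref{main1}. The upper bound of Theorem \ref{main2} is a direct consequence of known estimates for Gr\"obner bases. A polynomial bound for $d(I^{(n)})$ was given earlier by Asgharzadeh (see [HT, Section 1.1]). \sk

\begin{Proposition} For an ideal in $m$ variables, the three functions are $O(n^{2^{m+1}})$. \end{Proposition}

\begin{proof} An ideal in $m$ variables generated in degrees $\le D$ has, for any term order, a Gr\"obner basis in degrees $\le2(D^2/2+D)^{2^{m-1}}$ [D]. Taylor's resolution gives $\reg(J)\le\reg(\ini(J))\le m\,d(\ini(J))$ for homogeneous $J$. This settles $\ini(I^n)$.

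For symbolic powers, choose $f$ in all embedded primes of all $I^n$ and in no minimal prime of $I$. A Gr\"obner basis of $(I^n,1-wf)\subset R[w]$ for an elimination order contains one of $I^{(n)}$. For tangent cones, a standard basis of $I^n$ for a local degree order is obtained by homogenizing the generators, taking a Gr\"obner basis in $m+1$ variables for a suitable order, and dehomogenizing [L]. Its leading monomials generate an initial ideal of the ideal defining $G(R/I^n)$. \end{proof} \sk

\section{Asymptotic regularity in low dimension} \sk

We first show how to treat initial ideals and tangent cones together. Let $R$ be a polynomial ring over a field, $\mm$ its maximal graded ideal and $\mathbf w$ a subset of the variables. \sk

\noindent{\bf Definition.} For a form $f$, let $f^\circ$ be the sum of its terms of least degree in $\mathbf w$. For a homogeneous ideal $J$, let $J^\circ$ be generated by the $f^\circ$ for the forms $f\in J$. A term order is {\it adapted} to $\mathbf w$ if, among monomials of equal degree, a smaller degree in $\mathbf w$ gives a larger monomial. We denote by $\varphi:R\to R$ the map which squares the variables in $\mathbf w$ and fixes the others. \sk

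\begin{Lemma} \label{transfer} We have $d(J^\circ)\le d(\ini(J))$ for every adapted term order, and
$$d(J^\circ)\le\reg(G(R_\mm/\varphi(J)R_\mm))+1.$$
\end{Lemma}

\begin{proof} The first inequality holds because $\ini(J^\circ)=\ini(J)$. For a form $f$, the lowest homogeneous part of $\varphi(f)$ is $\varphi(f^\circ)$. The ideal $\varphi(J)R$ is the direct sum of the spaces $\mu\varphi(J_e)$, where $\mu$ is a squarefree monomial in $\mathbf w$ and $e\ge0$, and these spaces involve disjoint sets of monomials. Hence the tangent cone is defined by $\varphi(J^\circ)R$. Since $\varphi$ is faithfully flat, it takes minimal bihomogeneous generators of $J^\circ$ to minimal generators of this ideal, and it does not lower their degrees. \end{proof} \sk

For the rest of this section we put
$$K=\CC(t),\qquad c\ge2,\qquad r=c-1,\qquad \delta=6c+2,$$
and $h=u+y_1+\cdots+y_r$, where $u,y_1,\ldots,y_r$ are variables. The examples rest on the following interpolation problem. \sk

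\begin{Proposition} \label{elliptic} There is a zero-dimensional ideal $\qq\subset K[u,y_1,\ldots,y_r]$, modulo which $u,y_1,\ldots,y_r,h$ are units, such that the spaces
$$V_n=\{F\in\qq^n|\ \deg_uF\le\delta n+1,\ \deg_{y_i}F\le2n+1\text{ for all }i\}$$
have the following properties.\par
{\rm (i) } Reduction modulo $u^c$ maps $V_n$ isomorphically onto the space of polynomials with $\deg_u<c$ and $\deg_{y_i}\le2n+1$.\par
{\rm (ii) } Let $F_n\in V_n$ be the element with $F_n\equiv u \bmod u^c$. There is $\varepsilon>0$ such that for all large $n$, the coefficients of $F_n$ have altogether at least $\varepsilon n^{c+1}$ distinct poles in $\CC$.
\end{Proposition}

\begin{proof} Let $E=\CC/\Lambda$ be an elliptic curve whose Weierstrass equation has rational coefficients, and let $\omega_1,\ldots,\omega_4$ be its $2$-torsion points. For a function $f$ on $E$ put $\bar f(z)=f(-z)$. We identify $u$ with an even function of degree two on $E$ with finite values $u_j=u(\omega_j)$. Then $\CC(u)$ is the field of even functions, and $u-u_j$ has a double zero at $\omega_j$. An additive constant in $u$ will be fixed in Step 2.

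Write $\wp(z-\omega_j)=\rho_j(\wp(z))$ with nonconstant rational functions $\rho_j$. Choose $\gamma_1,\ldots,\gamma_r\in\CC$ algebraically independent over $\QQ$. Put $\eta_{ij}=\rho_j(t+\gamma_i)\in K$ and
$$\qq=\bigcap_{j=1}^4\big((u-u_j)+(y_1-\eta_{1j},\ldots,y_r-\eta_{rj})^2\big)^{2c}.$$
A polynomial $F$ belongs to $\qq^n$ if and only if it satisfies the condition
\begin{itemize}
\item[$(*)$] for all $j$ and $\alpha$, the coefficient of $\prod_i(y_i-\eta_{ij})^{\alpha_i}$ in $F$, as a function on $E$, has order $\ge 4cn-|\alpha|$ at $\omega_j$.
\end{itemize}

{\it Step 1: splitting on $E$.} Specialize $t$ to a complex number and choose $p_i\in E$ with $\wp(p_i)=t+\gamma_i$. We discard the finitely many $t$ for which some $p_i$ is an $\omega_j$ or a pole of $u$. The $2r$ points $\pm p_i$ are then distinct. Put $N=2n+1$. For $l\ge0$ let $U_l$ be the space of complex polynomials satisfying $(*)$ with $\deg_{y_i}\le N$ and $\deg_u\le\delta n-r+l$.

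Let $g_i(z)=\wp(z-p_i)$. We have $g_i(\omega_j)=\bar g_i(\omega_j)=\eta_{ij}$. Since $g_i-\bar g_i$ has degree four, its zeros are exactly the $\omega_j$, and they are simple. Every $F\in\CC(E)[y]$ with $\deg_{y_i}F\le N$ has a unique expansion
$$F=\sum_{a\in\{0,\ldots,N\}^r}f_a\prod_i(y_i-g_i)^{a_i}(y_i-\bar g_i)^{N-a_i}.$$
Let $\cO$ be the local ring of a point of $E$, with uniformizer $\pi$. At $\omega_j$, the elements $y_i-g_i$ and $y_i-\bar g_i$ form a basis of $\cO\pi+\cO(y_i-\eta_{ij})$. At any other point they form a basis of $\cO+\cO y_i$, provided the first is multiplied by $\pi^2$ at $p_i$ and the second by $\pi^2$ at $-p_i$. Taking products, and noting that $4cn\ge rN$, we see that $F\in U_l$ if and only if $\bar f_a=f_{(N,\ldots,N)-a}$ and $\operatorname{div}(f_a)\ge-D_{a,l}$ for all $a$, where
\begin{align*}
D_{a,l}={}&(\delta n-r+l)(u)_\infty-(4cn-rN)\sum_j[\omega_j]\\
&-2\sum_i\big(a_i[p_i]+(N-a_i)[-p_i]\big).
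\end{align*}
This divisor has degree $2l$, and its sum in the group $E$ is $2\sum_i(N-2a_i)p_i$. Since $N$ is odd, $a\mapsto(N,\ldots,N)-a$ has no fixed point. By Riemann-Roch,
$$\dim U_l=l(N+1)^r\quad\text{for } l\ge1.$$
Call $t$ {\it $n$-special} if $2\sum b_ip_i=0$ for some odd integers $b_i$ with $|b_i|\le N$. This means that some $D_{a,0}$ is principal. If $t$ is not $n$-special, then $U_0=0$. Special values are algebraic over $\QQ(\gamma_1,\ldots,\gamma_r)$, so there are only countably many.

{\it Step 2: an obstruction at the special values.} Let $t$ be $n$-special, and choose $a$ and $\sigma\in\CC(E)$ with $\operatorname{div}(\sigma)=-D_{a,0}$. Put $\Delta=\prod_i(\bar g_i-g_i)$ and $\psi=dz/(\sigma\Delta^N)$. Let $\tau(u)\,du$ be the trace of $\psi$ under $u:E\to\PP^1$. We have $\bar\Delta=\pm\Delta$, but $\bar\sigma\ne\pm\sigma$ because $\sigma$ has different orders at $p_1$ and $-p_1$. Hence $\tau\ne0$. Since $\psi$ is regular at the poles of $u$, the rational function $\tau$ vanishes at infinity. So its derivative $\tau^{(r-1)}$ is nonzero.

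Let $u_0\in\CC$ differ from the $u_j$ and the $u(p_i)$. Suppose that $F\in U_r$ and $F\equiv1\bmod(u-u_0)^r$. The coefficient with index $a$ in the expansion of $1$ is $\kappa\Delta^{-N}$, where $\kappa=\pm\prod\binom N{a_i}\ne0$. So $f_a\equiv\kappa\Delta^{-N}\bmod(u-u_0)^r$ at the two points over $u_0$. These points are the only possible poles of $f_a\,dz/(\sigma(u-u_0)^r)$. The residue theorem now gives $\tau^{(r-1)}(u_0)=0$. Thus such an $F$ exists for only finitely many $u_0$.

Choose $u_0$ outside the countably many values arising in this way for all $n$ and all $n$-special $t$, and replace $u$ by $u-u_0$. Then
\begin{itemize}
\item[$(**)$] if $t$ is $n$-special, no element of $U_r$ is congruent to $1$ modulo $u^r$.
\end{itemize}
Avoiding finitely many more $u_0$, we also make $u$ and $h$ units modulo $\qq$. The $y_i$ are units because $\eta_{ij}\neq0$ in $K$.

{\it Step 3: there are at least $\varepsilon n^{c+1}$ values which are $n$-special.} On a small disc $D$ of undiscarded values choose holomorphic functions $p_i:D\to\CC$ with $\wp(p_i(t))=t+\gamma_i$. The map
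$$(0,1)^r\times D\to{\mathbb R}^r\times\CC,\qquad (b,t)\mapsto\big(b,\ 2\textstyle\sum b_ip_i(t)\big),$$
is a local diffeomorphism wherever $\sum b_ip_i'(t)\ne0$. So its image contains a ball $\Omega$. In the lattice $\ZZ^r\times\Lambda$, which has rank $c+1$, the primitive vectors $(b,\lambda)$ with all $b_i$ odd have positive density. Hence $N\Omega$ contains at least $\varepsilon n^{c+1}$ of them for large $n$. Each yields an $n$-special $t\in D$ with $2\sum b_ip_i(t)=\lambda$.

Suppose that $(b,\lambda)$ and $(b',\lambda')$ yield the same $t$. If $b$ and $b'$ were linearly independent, two of the points $p_i$ would have nonzero multiples in the subgroup of $E$ generated by the others. The field $\QQ(t+\gamma_1,\ldots,t+\gamma_r)$ would then have transcendence degree $\le r-2$. This is impossible, since it contains all $\gamma_i-\gamma_1$. So $b'$ is a positive multiple of $b$, and $\lambda'$ is the same multiple of $\lambda$. By primitivity the two vectors coincide.

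{\it Step 4: conclusion.} Reduction modulo $u^c$ on $U_c$ has kernel $u^cU_0$, and its source and target both have dimension $c(N+1)^r$. So it is bijective if $t$ is not special. The condition $(*)$ is a system of linear equations over $K$, and ranks are preserved by all but finitely many specializations. This proves (i). If $F_n$ had no pole at some $n$-special value, the specialization of $F_n/u$ would contradict $(**)$. So (ii) follows from Step 3. \end{proof} \sk

\noindent{\bf Definition.} For a finite-dimensional $K$-space $W$ of polynomials, $\deg_tW$ is the least $e$ such that $W$ is spanned by polynomials whose coefficients lie in $\CC[t]$ and have degree $\le e$. \sk

Let $W_n\subset V_n$ consist of the elements that are congruent modulo $u^c$ to a linear form in $u,y_1,\ldots,y_r$. By (i), $W_n$ has dimension $c$, and it contains $F_n$. By Cramer's rule, the coefficients of $F_n$ have a common denominator of degree at most $c\deg_tW_n$. So (ii) gives
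\begin{equation} \label{height}
\deg_tW_n\ge(\varepsilon/c)\,n^{c+1}\quad\text{for all large }n.
\end{equation}
We now show that, after a birational change of variables, $W_n$ is cut out of the $n$th power of an ideal by a single degree bound. \sk

\begin{Proposition} \label{zero} There are a zero-dimensional ideal $\fa\subset K[x_1,\ldots,x_c]$ and integers $d_n$ such that $\deg_t\,(\fa^n)_{\le d_n}\ge\deg_tW_n$ for all $n\ge1$. \end{Proposition}

\begin{proof} Put $u=v^2$, and write $F\in K[v,y]$ as $F'+vF''$ with $F',F''\in K[u,y]$. Let $\theta=u\partial_u+\sum y_i\partial_{y_i}$. For $n,j\ge0$ let $C_{n,j}$ be the space of all $F$ with
$$\deg_vF\le2(\delta n+j),\qquad\deg_{y_i}F\le2n+j,\qquad F''\equiv u^c(\theta-j)F'\bmod u^{2c}.$$
Leibniz's rule gives $C_{n,j}C_{n',j'}\subseteq C_{n+n',j+j'}$. We have $1\in C_{n,0}$ and $h\in C_{0,1}$. Since $\theta h=h$ and $h$ is a non-zerodivisor modulo $u^{2c}$, the relation $hF\in C_{n,j+1}$ implies $F\in C_{n,j}$. We claim that
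\begin{equation} \label{generation}
C_{n+1,1}=C_{1,0}\,C_{n,1}\quad\text{for }n\ge1.
\end{equation}
Each of these three spaces contains all monomials divisible by $v^{4c}$ within its degree bounds. Modulo those monomials, an element is determined by $F'\bmod u^{2c}$, which is arbitrary within the degree bounds. So it suffices to show that the product contains the monomials $v^ay^b\in C_{n+1,1}$ with $a\ge4c$. If $a\ge8c$, such a monomial is a product of two monomials divisible by $v^{4c}$, one from each factor. If $4c\le a<8c$, write $b=b'+b''$ with $b'_i\le2$ and $b''_i\le2n+1$. Multiply $v^ay^{b''}\in C_{n,1}$ by $(1+|b'|v^{2c+1})y^{b'}\in C_{1,0}$ and use descending induction on $a$. This proves \eqref{generation}.

Let $T$ be the ring of Laurent polynomials over $K$ in $v,y_2,\ldots,y_r,h$. It contains $K[v,y]$ and the increasing unions $C_n=\bigcup_jh^{-j}C_{n,j}$. We have $C_nC_{n'}\subseteq C_{n+n'}$ and $C_0\subseteq C_1$. Call a monomial $v^{a_1}y_2^{a_2}\cdots y_r^{a_r}h^{-w}$ {\it good} if $a_1\ge4c$ and $0<a_i<w$ for all $i$. Good monomials belong to $C_0$. The group of Laurent monomials has a basis $\xi_1,\ldots,\xi_c$ of good monomials: extend $\xi_1=v^{4c}y_2\cdots y_rh^{-4c-1}$ to a basis, and multiply the other members by a high power of $\xi_1$.

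Put $B=K[\xi_1,\ldots,\xi_c]\subseteq C_0$, so that $T=B[1/\xi_1\cdots\xi_c]$. Give $\xi_i$ the weight $w_i>0$ equal to its pole order along $h=0$. The weighted degree of any element of $B$ is then its pole order along $h=0$. Choose a power $\Phi$ of $\xi_1\cdots\xi_c$ with $\Phi h^{-1}C_{1,1}\subseteq B$. Put
$$\fb=B\cap\Phi C_1,\qquad\fc=B\cap\qq T,\qquad\fa_0=\fb\cap\fc,\qquad d_n=n\deg\Phi+1.$$
The ideal $\fb$ contains a power of every $\xi_i$, because $\xi_i^l/\Phi$ is good for large $l$. The ideal $\fc$ is zero-dimensional, and the $\xi_i$ are units modulo $\fc$. Hence $\fa_0$ is zero-dimensional and $\fa_0^n=\fb^n\cap\qq^nT$.

We have $\fb^n\subseteq\Phi^nC_n$, and the elements of $C_n$ with pole order $\le1$ form the space $h^{-1}C_{n,1}$. Conversely, $\fb$ contains $\Phi h^{-1}C_{1,1}\supseteq\Phi C_{1,0}$, so $\fb^n$ contains $\Phi^nh^{-1}C_{n,1}$ by \eqref{generation}. As $v,y_i,h$ are units modulo $\qq$, we get
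$$(\fa_0^n)_{\le d_n}=\Phi^nh^{-1}\{F\in C_{n,1}|\ F',F''\in\qq^n\}.$$
For such an $F$, both $F'$ and $F''$ lie in $V_n$, and $u^c$ divides $F''$. By Proposition \ref{elliptic}(i), $F''=0$. The remaining condition $(\theta-1)F'\equiv0\bmod u^c$ says exactly that $F'\in W_n$. Thus
$$(\fa_0^n)_{\le d_n}=\Phi^nh^{-1}W_n.$$
The change of variables is defined over $\CC$, so it preserves $\deg_t$.

Finally, embed $B$ in $K[x_1,\ldots,x_c]$ by $\xi_i=x_i^{w_i}$ and let $\fa$ be the extension of $\fa_0$. Deleting the monomials outside $B$ is a $B$-linear projection. It maps $(\fa^n)_{\le d_n}$ onto $(\fa_0^n)_{\le d_n}$ and does not increase $\deg_t$. \end{proof} \sk

The next result completes the proof of Theorem \ref{main1}. \sk

\begin{Theorem} For every $c\ge2$ there is $\varepsilon>0$ such that each of the following inequalities holds for a suitable ideal $I$ and all large $n$.\par
{\rm (i) } $\reg(G(R/I^n))\ge\varepsilon n^{c+1}$, where $R=\CC[x_1,\ldots,x_c,s,t]_\mm$ and $\dim R/I=2$.\par
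{\rm (ii) } $d(I^{(n)})\ge\varepsilon n^{c+1}$, where $R=\CC[x_0,\ldots,x_c,s,t]$ and $\dim R/I=3$.\par
{\rm (iii) } $d(\ini(I^n))\ge\varepsilon n^{c+1}$ for every term order adapted to $\{s,t\}$, where $R=\CC[x_1,\ldots,x_c,s,t]$ and $\dim R/I=2$.
\end{Theorem}

\begin{proof} Let $\fa$ be as in Proposition \ref{zero}. Let $J\subset\CC[x_1,\ldots,x_c,s,t]$ be the homogenization of $\fa\cap\CC[x,t]$ with respect to $s$. Its quotient ring has dimension two. Take $\mathbf w=\{s,t\}$, so that $f^\circ$ is the part of $f$ of highest degree in $x$. Choose forms $g_l\in J^n$ of degree $\le d((J^n)^\circ)$ such that the $g_l^\circ$ generate $(J^n)^\circ$.

Up to a factor in $K^*$, every element of $(\fa^n)_{\le d_n}$ is $F|_{s=1}$ for a form $F\in J^n$ with $\deg_xF\le d_n$. By induction on $\deg_xF$ we can write $F=\sum h_lg_l$ with $\deg_x(h_lg_l)\le d_n$. Therefore $(\fa^n)_{\le d_n}$ is spanned over $K$ by polynomials of the form $x^\alpha g_l|_{s=1}$, and
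$$d((J^n)^\circ)\ge\deg_t\,(\fa^n)_{\le d_n}.$$
By Proposition \ref{zero}, \eqref{height} and Lemma \ref{transfer}, (iii) holds for $J$, and (i) holds for the ideal generated by $\varphi(J)$.

For (ii), let $I$ be generated by the polynomials which are homogeneous in $x_0,\ldots,x_c$ and in $s,t$ and which lie in $\fa$ after setting $x_0=s=1$. Contraction from a localization and homogenization preserve primary decompositions and heights. Hence $I$ is unmixed of height $c$, and $I^{(n)}$ is obtained from $\fa^n$ in the same way. Expressing a bihomogeneous element of $x$-degree $d_n$ through bihomogeneous generators of $I^{(n)}$, we get $d(I^{(n)})\ge\deg_t\,(\fa^n)_{\le d_n}$. \end{proof} \sk

\noindent{\it Remark.} For $c=2$, the example in (iii) has four variables, and this is the least possible number. In three variables a nonzero homogeneous ideal is $fJ$ with $\dim R/J\le1$, and $\ini(f^nJ^n)=\ini(f)^n\ini(J^n)$ has linearly bounded regularity by Theorem \ref{linear}. \sk

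\section{Asymptotic regularity of prime ideals} \sk

In this section $k$ is any field and $r\ge1$ is any integer. Let $A$ be the localization of the polynomial ring $k[b,a_1,\ldots,a_{3r}]$ at the prime ideal $(a_1,\ldots,a_{3r})$, and let $\nn$ be its maximal ideal. The ring $A$ contains its residue field $K=k(b)$, which is infinite. \sk

\begin{Lemma} \label{system} There is a finite system of equations in unknowns $\xi_1,\xi_2,\ldots$, each of the form $\sum\mu_i\xi_i=0$ or $\xi_j=\beta^n\xi_i$ with fixed $\mu_i,\beta\in A$, such that for every $n\ge1$,\par
{\rm (i) } there is a solution in $A$ with $\xi_1=1$,\par
{\rm (ii) } every solution in $A$ satisfies $\xi_2\equiv b^{n^{3^r}}\xi_1\bmod\nn$.
\end{Lemma}

\begin{proof} Put $\nn_i=(a_1,\ldots,a_{3i})$. For $0\le i\le r$ and every variable $\beta\notin\nn_i$ we construct a system $\Sigma_i(\beta)$ with two distinguished unknowns $\xi,\eta$ and the following properties, where $N=n^{3^i}$. For every $\xi\in A$ there is a solution with $\eta=\beta^N\xi$, and every solution satisfies $\eta\equiv\beta^N\xi\bmod\nn_i$. Then $\Sigma_r(b)$ is the required system.

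Let $\Sigma_0(\beta)$ be the equation $\eta=\beta^n\xi$. To pass from $i$ to $i+1$, write $u,v,w$ for $a_{3i+1},a_{3i+2},a_{3i+3}$, and consider the following equation in $\xi,\eta,\zeta,\zeta'$:
\begin{equation} \label{cube}
w^N(v^N\xi-w^N\eta)=(u-\beta^Nw)\zeta+(vw^N-u^Nw)\zeta'.
\end{equation}
We obtain $\Sigma_{i+1}(\beta)$ by replacing each multiplication by the $N$th power of a variable with a copy of $\Sigma_i$ for that variable, in new unknowns.

The ideal $(u-\beta^Nw,\ vw^N-u^Nw)$ contains $w^N(v-\beta^{N^2}w)$, hence also $w^N(v^N-\beta^{N^3}w^N)$. So \eqref{cube}, and with it $\Sigma_{i+1}(\beta)$, has a solution with $\eta=\beta^{N^3}\xi$ for every $\xi$.

Conversely, every solution of $\Sigma_{i+1}(\beta)$ satisfies \eqref{cube} modulo $\nn_i$. Modulo the prime ideal $\pp=\nn_i+(u-\beta^Nw,\ v-\beta^{N^2}w)$, this becomes $w^{2N}(\beta^{N^3}\xi-\eta)\equiv0$. Since $w\notin\pp$, we get $\beta^{N^3}\xi-\eta\in\pp\subseteq\nn_{i+1}$. \end{proof} \sk

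The size of this system is exponential in $r$. The next lemma places the whole system on a family of surfaces, so that its size will not affect the number of variables. We use the same letter for a bundle and its pull-backs. \sk

\begin{Lemma} \label{surface} There are a geometrically integral projective nodal curve $\Gamma$ over $K$, a line bundle $\cM$ on $\Gamma_A$, and a rank two bundle $\cV$ on $\Gamma_A$ which is trivial on the normalization, with the following property. Put $Y=\PP(\cV)$ and $\cL=\cO_{\PP(\cV)}(1)$. The closed fiber of $Y$ has $K$-points $Q_1,Q_2$, with trivializations of $\cL$ and $\cM$ at them, such that for every $n\ge1$,\par
{\rm (i) } $f(Q_1)\ne0$ for some $f\in H^0(Y,\cL^n\otimes\cM)$,\par
{\rm (ii) } $f(Q_2)=b^{n^{3^r}}f(Q_1)$ for all $f\in H^0(Y,\cL^n\otimes\cM)$.
\end{Lemma}

\begin{proof} We first rewrite the system of Lemma \ref{system} as a system for binary forms $f_i\in A[x,y]_n$ whose equations do not involve $n$. Let $\tau$ be the substitution $x\mapsto x$, $y\mapsto by$. Since $b^j-1$ is a unit for $j>0$, the map $\tau-1$ on $A[x,y]_n$ has kernel $Ax^n$, and its image consists of the multiples of $y$. We represent $\xi_i$ by $f_i=\xi_ix^n$, by imposing $\tau(f_i)=f_i$. The linear equations become $\sum\mu_if_i=0$. The equation $\xi_j=\beta^n\xi_i$ becomes $g(f_i)-f_j=\tau(f')-f'$, where $f'$ is a new unknown and $g\in GL_2(A)$ is given by $x\mapsto\beta x+y$, $y\mapsto x$.

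Every element of $A$ is a sum of two units. So each equation can be written as $\sum_{l=1}^L\mu_lg_l(f_{i_l})=0$ with $L\ge2$, $\mu_l\in A^*$ and $g_l\in GL_2(A)$. We replace it by the equations $e_{l+1}-e_l=\mu_lg_l(f_{i_l})$ in new unknowns $e_l$, $l\in\ZZ/L$. All equations now have the form
\begin{equation} \label{glue}
\phi=\mu\,g(\phi'),\qquad\mu\in A^*,\quad g\in GL_2(A),
\end{equation}
where $\phi,\phi'$ are nonzero $k$-linear forms in the unknowns. Finally, we replace each such equation by $e=\mu g(e')$ and $e+\phi=\mu g(e'+\phi')$, with new unknowns $e,e'$. None of these changes affects the possible values of $(f_1,f_2)$. We reach a system of equations \eqref{glue} in unknowns $f_1,\ldots,f_q$ in which all the forms $\phi,\phi'$, together with $f_1$ and $f_2$, are pairwise non-proportional.

The coefficient vectors of these linear forms define distinct points of $\PP^{q-1}_K$, and they trivialize $\cO(1)$ at these points. By Bertini's theorem, $q-2$ general hypersurfaces of large degree through the points meet in a smooth curve $\widetilde\Gamma$. Being a complete intersection, $\widetilde\Gamma$ is geometrically connected, and the coordinates $X_1,\ldots,X_q$ form a basis of $H^0(\widetilde\Gamma,\cO(1))$. Thus a tuple $(f_i)$ is the same as a section $\sum f_iX_i$ of $A[x,y]_n\otimes\cO(1)$ on $\widetilde\Gamma_A$. The value of this section at the point $\phi$ is $\phi(f_1,\ldots,f_q)$.

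For each equation \eqref{glue}, identify the points $\phi$ and $\phi'$ to a node. This gives $\Gamma$. Define $\cV$ by gluing the trivial bundle with basis $x,y$ by means of the maps $g$, and $\cM$ by gluing $\cO(1)$ by means of the units $\mu$. Then $H^0(Y,\cL^n\otimes\cM)=H^0(\Gamma_A,S^n\cV\otimes\cM)$ is the module of solutions of our system. For $i=1,2$ let $Q_i$ be the point $(x,y)=(1,0)$ of the closed fiber lying over the point $f_i$ of $\Gamma$. The value of a solution at $Q_i$ is $\xi_i\bmod\nn$, so Lemma \ref{system} gives (i) and (ii). \end{proof} \sk

We shall use Fujita's vanishing theorem [F]: given a coherent sheaf $\cF$ and an ample line bundle $\cH$ on a projective scheme over a field, there is $j_0$ such that $\cF\otimes\cH^j\otimes\cN$ has no higher cohomology for all $j\ge j_0$ and all nef line bundles $\cN$. \sk

\begin{Theorem} \label{prime} There is a homogeneous prime ideal $P$ of height five in $3r+10$ variables over $k$ such that $d(P^{(n)})>n^{3^r}$ for all large $n$. \end{Theorem}

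\begin{proof} Let $Y,\cL,\cM$ be as in Lemma \ref{surface}, and let $Y_0$ be the closed fiber of $Y$. The bundle $\cL$ is nef on $Y_0$, because it is globally generated on the normalization.

{\it Step 1: an embedding.} Choose a finite map $\Gamma\to\PP^1_K$ such that, with $\cN$ the pull-back of $\cO(1)$, the bundle $\cL\otimes\cM\otimes\cN$ is very ample on $Y$. The surface $Y_0$ has tangent spaces of dimension $\le3$, so a general linear projection embeds it in $\PP^5_K$. By properness and Nakayama's lemma, the same projection embeds $Y$ in $\PP^5_A$. Together with the map to $\PP^1$ we obtain
$$Y\subset X=\PP^5_A\times_A\PP^1_A,\qquad\cO_Y(1,-1)=\cL\otimes\cM.$$
Put $\cH=\cO_X(1,1)$ and let $\cI$ be the ideal sheaf of $Y$. Since $Y$ is a flat local complete intersection over $A$, it is Cohen-Macaulay, $\cC=\cI/\cI^2$ is locally free on $Y$, and $\cI^j/\cI^{j+1}=S^j\cC$.

For all large $\delta$ we have
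\begin{equation} \label{fujita}
H^1(Y,S^j\cC\otimes\cH^{j\delta}\otimes\cL^i\otimes\cM)=0\quad\text{for all }j\ge1,\ i\ge0.
\end{equation}
By flatness it suffices to check this on $Y_0$. Choose $\delta_0$ such that $\cC\otimes\cH^{\delta_0}$ is ample on $Y_0$. Fujita's theorem on its projective bundle gives $j_0$ such that \eqref{fujita} holds for $j\ge j_0$ and all $\delta\ge\delta_0$. For the finitely many $j<j_0$ we apply Fujita's theorem on $Y_0$ and enlarge $\delta$.

Fix $\delta$ so large that, in addition, $\cH^\delta\otimes\cL^{-1}$ is very ample on $Y$, and $\cH^\delta$ twisted by the ideal of the exceptional divisor is ample on the blow-up of $X$ along $Y$. Put $\cH_n=\cO_X(n\delta+1,n\delta-1)$. Serre vanishing on the blow-up gives
\begin{equation} \label{serre}
H^1(X,\cI^n\otimes\cH_n)=0\quad\text{for all large }n.
\end{equation}

{\it Step 2: the prime ideal.} By Bertini's theorem [J, Th\'eor\`eme 6.3], there is a section $\zeta$ of $\cH^\delta\otimes\cL^{-1}$ whose zero scheme $Z\subset Y$ misses $Q_1,Q_2$ and meets $Y_0$ in a geometrically integral curve. Then $Z$ is flat and proper over $A$. Its generic fiber is geometrically integral by [EGA, 12.2.4(viii)], so $Z$ is integral. Let ${\mathfrak P}\subset A[T_0,\ldots,T_5,U_0,U_1]$ be its bihomogeneous prime ideal. Let
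$$P\subset R=k[s,b,a_1,\ldots,a_{3r},T_0,\ldots,T_5,U_0,U_1]$$
be obtained from ${\mathfrak P}\cap k[b,a,T,U]$ by homogenizing in the variables $b,a_i$ with respect to $s$. Then $P$ is a prime of height five, homogeneous in each of the three groups of variables.

Symbolic powers commute with dehomogenization and localization. Hence the $A$-module $M_n$ of forms of bidegree $(n\delta+1,n\delta-1)$ in ${\mathfrak P}^{(n)}$ is generated by forms whose coefficients lie in $k[b,a]$ and have degree $\le d(P^{(n)})$.

{\it Step 3: restriction to $Y$.} Since $Y$ is Cohen-Macaulay, the divisor $nZ$ on $Y$ has no embedded points. Every $F\in M_n$ therefore restricts to $\zeta^nf$ for some $f\in H^0(Y,\cL^{n+1}\otimes\cM)$. We claim that every $f$ arises in this way if $n$ is large.

Let $\cJ$ be the ideal sheaf of $Z$ in $X$, so that $H^0(X,\cJ^n\otimes\cH_n)\subseteq M_n$. Locally $\cJ$ is generated by $\cI$ and one non-zerodivisor modulo $\cI$. For $0\le j<n$ this gives $\cI^j\cJ^{n-j}/\cI^{j+1}\cJ^{n-j-1}\cong S^j\cC\otimes\cO_Y(-(n-j)Z)$. After twisting by $\cH_n$ this sheaf becomes
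$$S^j\cC\otimes\cH^{j\delta}\otimes\cL^{n-j+1}\otimes\cM.$$
By \eqref{fujita} and \eqref{serre}, $H^1(X,\cI\cJ^{n-1}\otimes\cH_n)=0$. So $H^0(X,\cJ^n\otimes\cH_n)$ maps onto the sections of the quotient with $j=0$, as claimed.

{\it Step 4: comparison of degrees.} By Step 3 and Lemma \ref{surface}(i), one of the generators $F$ from Step 2 has $f(Q_1)\ne0$. Fix coordinates of $Q_1$ and $Q_2$ in $k[b]$. Then $F(Q_i)\in k[b]$ has degree $\le d(P^{(n)})+O(n)$. Moreover, $F(Q_i)=\kappa_i\lambda_i^nf(Q_i)$, where $\kappa_i,\lambda_i\in K^*$ depend only on $\zeta$ and the trivializations. By Lemma \ref{surface}(ii),
$$F(Q_2)=\frac{\kappa_2}{\kappa_1}\Big(\frac{\lambda_2}{\lambda_1}\Big)^n\,b^{(n+1)^{3^r}}F(Q_1),\qquad F(Q_1)\ne0.$$
Taking degrees in $b$ gives $d(P^{(n)})\ge(n+1)^{3^r}-O(n)$, which exceeds $n^{3^r}$ for large $n$. \end{proof} \sk

It remains to prove the other two lower bounds of Theorem \ref{main2}. \sk

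\begin{Corollary} Let $S$ be a polynomial ring in $3r+11$ variables over $k$, with maximal graded ideal $\mm$. There are a homogeneous prime $J\subset S$ and a prime $J'\subset S_\mm$ such that for the reverse lexicographic order and all large $n$,
$$\reg(\ini(J^n))\ge n^{3^r},\qquad\reg(G(S_\mm/J'^{\,n}))\ge n^{3^r}.$$
\end{Corollary}

\begin{proof} Let $P\subset R$ be as in Theorem \ref{prime}. Choose a form $f\notin P$ lying in all embedded primes of all powers of $P$, so that $P^{(n)}=P^n:f^\infty$. There is a homogeneous height one prime of $R/P$ which does not contain $f$ and at which $R/P$ is regular. Multiplying $f$ by a homogeneous uniformizer, we may assume that $f$ has order one there.

Put $e=\deg f$, $S=R[w]$ with $w$ the last variable, $\mathbf w=\{w\}$, and
$$J=(P,\ w^e-f),\qquad J'=\varphi(J)S_\mm=(P,\ w^{2e}-f)S_\mm.$$
Both ideals are prime by Eisenstein's criterion. The reverse lexicographic order is adapted to $\mathbf w$. By Lemma \ref{transfer} it suffices to show that
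$$d(P^{(n)})\le d(J^n:w^\infty)\le d((J^n)^\circ).$$

The ring $R'=S/(w^e-f)$ is free over $R$ with basis $1,w,\ldots,w^{e-1}$. Since $w^e-f$ is nilpotent modulo $J^n$, we have $J^n:w^\infty=J^n:f^\infty$. This ideal contains $P^{(n)}$, and its image in $R'$ lies in $P^nR':f^\infty=P^{(n)}R'$. So the image equals $P^{(n)}R'$, which gives the first inequality.

The second follows by the argument of Bayer and Stillman (see [E, Proposition 15.12]). Choose forms $w^{i_l}g_l\in J^n$ of degree $\le d((J^n)^\circ)$, with $g_l$ not divisible by $w$, such that the $(w^{i_l}g_l)^\circ$ generate $(J^n)^\circ$. If $g$ is a form in $J^n:w^\infty$, then $g|_{w=0}$ lies in the ideal generated by the $g_l|_{w=0}$. Subtracting a combination of the $g_l$ from $g$ and dividing by $w$, we get an element of $J^n:w^\infty$ of smaller degree. By induction the $g_l$ generate $J^n:w^\infty$. \end{proof} \sk

\section*{References}\sk

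\noindent [B] M.~Brodmann, Asymptotic stability of ${\rm Ass}(M/I^nM)$, Proc. Amer. Math. Soc. 74 (1979), 16--18. \par

\noindent [Ch] K.~A.~Chandler, Regularity of the powers of an ideal, Comm. Algebra 25 (1997), 3773--3776. \par

\noindent [CHT] S.~D.~Cutkosky, J.~Herzog and N.~V.~Trung, Asymptotic behaviour of the Castelnuovo-Mumford regularity, Compositio Math. 118 (1999), 243--261. \par

\noindent [D] T.~W.~Dub\'e, The structure of polynomial ideals and Gr\"obner bases, SIAM J. Comput. 19 (1990), 750--773. \par

\noindent [DHNT] L.~X.~Dung, T.~T.~Hien, H.~D.~Nguyen and T.~N.~Trung, Regularity and Koszul property of symbolic powers of monomial ideals, arXiv:1903.09026. \par

\noindent [E] D.~Eisenbud, Commutative algebra with a view toward algebraic geometry, Springer, 1995. \par

\noindent [EGA] A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, Publ. Math. IH\'ES 28 (1966). \par

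\noindent [F] T.~Fujita, Vanishing theorems for semipositive line bundles, Lecture Notes in Math. 1016, Springer, 1983, 519--528. \par

\noindent [GLP] L.~Gruson, R.~Lazarsfeld and C.~Peskine, On a theorem of Castelnuovo, and the equations defining space curves, Invent. Math. 72 (1983), 491--506. \par

\noindent [HNN] T.~H.~H\`a, H.~D.~Nguyen and T.~T.~Nguyen, Asymptotic regularity of graded families of ideals, arXiv:2501.07710. \par

\noindent [HT] T.~H.~H\`a and T.~N.~Trung, The regularity function of symbolic powers of homogeneous ideals, arXiv:2612.09107. \par

\noindent [HHT] J.~Herzog, L.~T.~Hoa and N.~V.~Trung, Asymptotic linear bounds for the Castelnuovo-Mumford regularity, Trans. Amer. Math. Soc. 354 (2002), 1793--1809. \par

\noindent [J] J.-P.~Jouanolou, Th\'eor\`emes de Bertini et applications, Progr. Math. 42, Birkh\"auser, 1983. \par

\noindent [K] V.~Kodiyalam, Asymptotic behaviour of Castelnuovo-Mumford regularity, Proc. Amer. Math. Soc. 128 (2000), 407--411. \par

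\noindent [L] D.~Lazard, Gr\"obner bases, Gaussian elimination and resolution of systems of algebraic equations, Lecture Notes in Comput. Sci. 162, Springer, 1983, 146--156. \par

\noindent [MM] E.~W.~Mayr and A.~R.~Meyer, The complexity of the word problems for commutative semigroups and polynomial ideals, Adv. Math. 46 (1982), 305--329. \par

\noindent [R] D.~Rees, On a problem of Zariski, Illinois J. Math. 2 (1958), 145--149. \par

\noindent [RTV] M.~E.~Rossi, N.~V.~Trung and G.~Valla, Castelnuovo-Mumford regularity and extended degree, Trans. Amer. Math. Soc. 355 (2003), 1773--1786. \par

\noindent [ST] A.~Sannai and H.~Tanaka, Infinitely generated symbolic Rees algebras over finite fields, arXiv:1703.09121. \par

\noindent [Sw] I.~Swanson, Powers of ideals. Primary decompositions, Artin-Rees lemma and regularity, Math. Ann. 307 (1997), 299--313. \par

\noindent [Y] C.~K.~Yap, A new lower bound construction for commutative Thue systems with applications, J. Symbolic Comput. 12 (1991), 1--27. \par

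\end{document}
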